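\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Concavity properties preserved by nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonnegative function $u$ is $F$-concave if $F(u)$ is concave, where $F$ is continuous and strictly increasing.
We determine all pairs $(\Phi,F)$ for which the equation $\partial_t u=\Delta\Phi(u)$ preserves $F$-concavity in a convex domain.
In dimension at least two, it follows that the porous medium equation preserves exactly one such property, and that a power concavity is preserved only when $\Phi$ is a power.
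We also find the weakest and the strongest concavity preserved by the fast diffusion equation.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\bf keywords:} $F$-concavity, power concavity, porous medium equation, fast diffusion equation, filtration equation.}}

\section{Introduction}
The Dirichlet heat flow in a convex domain of $\R^n$ preserves log-concavity, by a theorem of Brascamp and Lieb~\cite{BL}.
Log-concavity is one instance of {\it $F$-concavity}, which asks that $F(u)$ be concave for a given increasing function $F$.
Another instance is {\it $\alpha$-concavity}, where $F$ is a power with exponent $\alpha$.
Ishige, Salani and Takatsu~\cite{IST} characterized the $F$-concavities preserved by the heat flow (see also~\cite{ITT}).
For data bounded by a given constant, these form an infinite family, with log-concavity as the weakest member and the so-called hot-concavity as the strongest.

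For the equation $\partial_t u=\Delta u^m$ with $m\neq1$, the known results concern power concavities.
When $m>1$ and $n=1$, B\'enilan and V\'azquez~\cite{BV} proved that the pressure, a multiple of $u^{m-1}$, stays concave.
In every dimension $(m-1)/2$-concavity is preserved.
This is due to Daskalopoulos, Hamilton and Lee~\cite{DHL} for the Cauchy problem with $m>1$; see~\cite{LV,ILS} for the Dirichlet problem and for $m<1$.
In the opposite direction, let $m>1$ and $n\geq2$.
After a first counterexample in~\cite{IS}, Chau and Weinkove~\cite{CW1} and Shen and Talla~\cite{ST} excluded every other exponent $\alpha\in[0,m-1]$ for the Cauchy problem, which answered a question of V\'azquez~\cite[p.~520]{V}.
For the Dirichlet problem, \cite[Section~6.3, (Q5)]{IST} asks whether any exponent $\alpha\neq(m-1)/2$ is preserved, and excludes $\alpha<(m-1)/2$.
Separate necessary and sufficient conditions for general parabolic flows appear in~\cite[Section~4]{IST}, and power concavities for the $p$-Laplacian are treated in~\cite{CW2}.
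To our knowledge, the preserved $F$-concavities have not been determined for the porous medium equation, for the fast diffusion equation, or for the filtration equation $\partial_t u=\Delta\Phi(u)$ that contains both.

We solve this problem for every $\Phi$ which is smooth with $\Phi'>0$ on $(0,\infty)$, in every dimension and every convex domain, including $\R^n$.
The function $F$ is only assumed to be continuous.
We prove that $F$-concavity is preserved if and only if $F$ is $C^2$ with $F'>0$, the function $\pi=\Phi'/F'$ vanishes at $0$, the derivative $\pi'$ is a concave function of $F$ and, when $n\geq2$, $\sqrt{\Phi'}$ is a convex function of $F$.
For $n\geq2$ these conditions are very rigid.
The porous medium equation preserves $(m-1)/2$-concavity and no other $F$-concavity, even for data of small amplitude.
This contrasts with the heat equation, and it answers (Q5) for all exponents.
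Conversely, a filtration equation preserves $\alpha$-concavity only if $\Phi(u)$ is a multiple of $u^{1+2\alpha}$.
In particular, the theorem of Brascamp and Lieb characterizes linear diffusion.

The paper has four further sections.
Section~2 collects the facts we need on the equation and on $F$-concavity.
Section~3 proves the criterion (Theorem~\ref{th:main}).
In Section~4 we apply it to the porous medium and fast diffusion equations (Theorem~\ref{th:power}), and we exhibit equations which preserve no $F$-concavity at all (Remark~\ref{rem:none}).
Section~5 determines the equations which preserve a power concavity (Theorem~\ref{th:rigid}) and those which preserve the concavity of the pressure (Corollary~\ref{cor:pressure}).

\section{Preliminaries}

\subsection{Filtration equation}
Let $\Phi\in C([0,\infty))\cap C^\infty((0,\infty))$ satisfy $\Phi(0)=0$ and $D:=\Phi'>0$ on $(0,\infty)$.
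The diffusivity $D$ may vanish or blow up at $0$.
Let $\Omega\subset\R^n$ be a convex domain, possibly unbounded.
For $0\leq u_0\in L^\infty(\Omega)$ we consider
\begin{equation}\label{eq:flow}
\partial_t u=\Delta\Phi(u)\ \text{ in }\Omega\times(0,\infty),\qquad
u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad
u(\cdot,0)=u_0.
\end{equation}
If $\Omega$ is smooth and bounded, the {\it solution} is the unique bounded weak solution.
In general it is the increasing limit of the solutions in smooth bounded convex domains exhausting $\Omega$.
For $\Omega=\R^n$ and integrable data, this is the usual solution of the Cauchy problem.

We use the following standard facts.
See~\cite[Chapter~5]{V} for (S1) and (S3), \cite{Sa} for the continuity in (S2), and~\cite{LSU} for the regularity where the equation is uniformly parabolic.
\begin{enumerate}[(S1)]
\item
We have $0\leq u\leq\|u_0\|_\infty$ and, for $\zeta\in C_c^\infty(\Omega)$ and $t>0$,
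\[
\int_\Omega\big(u(\cdot,t)-u_0\big)\zeta\,dx=\int_0^t\!\!\int_\Omega\Phi(u)\Delta\zeta\,dx\,d\tau .
\]
\item
The solution is continuous on $\Omega\times(0,\infty)$, and on $\Omega\times[0,\infty)$ if $u_0$ is continuous.
It is smooth where $u>0$ and $t>0$.
If $u_0$ is positive and has Lipschitz second derivatives near a point, then $\partial_tu$ and $\nabla^2u$ are continuous up to $t=0$ near that point.
\item
Let $\Omega$ be smooth and bounded.
Then $u_0\mapsto u(\cdot,t)$ is a contraction in $L^1(\Omega)$.
Given $u_0\in C_c(\Omega)$, choose $0\leq\psi_\varepsilon\in C_c^\infty(\Omega)$ with $|\psi_\varepsilon-u_0|\leq\varepsilon$.
The solution $u_\varepsilon$ with initial value $\psi_\varepsilon+\varepsilon$ and boundary value $\varepsilon$ is smooth on $\overline\Omega\times[0,\infty)$, satisfies
\[
\max\{u,\varepsilon\}\leq u_\varepsilon\leq\|u_0\|_\infty+2\varepsilon,
\]
and tends to $u$ in $L^1(\Omega\times(0,T))$ for every $T>0$.
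In particular, $u$ is continuous on $\overline\Omega\times[0,\infty)$ and vanishes on the lateral boundary.
\end{enumerate}

\subsection{$F$-concavity}
We follow the terminology of~\cite{IST}.
Fix $a\in(0,\infty]$.
A function $F$ is {\it admissible} on $[0,a)$ if it is real-valued, continuous and strictly increasing on $(0,a)$, and $F(0):=-\infty$.
The limit $F(0+)$ may be finite.
We put $J:=F((0,a))$ and write $f$ for the inverse of $F$ on $J$, extended by $0$ to $[-\infty,\inf J]$.

\begin{definition}
A function $u:\Omega\to[0,a)$ is {\it $F$-concave} if $F(u):\Omega\to[-\infty,\infty)$ is concave.
We say that {\it $F$-concavity is preserved} by~\eqref{eq:flow} if $u(\cdot,t)$ is $F$-concave for all $t>0$ whenever $u_0$ is $F$-concave and $\sup u_0<a$.
\end{definition}

For $\alpha\in\R$, {\it $\alpha$-concavity} is $P_\alpha$-concavity, where
\[
P_\alpha(r):=\int_1^r s^{\alpha-1}\,ds,\qquad\text{so that}\qquad r^\alpha=1+\alpha P_\alpha(r).
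\]
We call $F$-concavity {\it weaker} than $G$-concavity, and the latter {\it stronger}, if every $G$-concave function is $F$-concave.
This holds if and only if $F\circ G^{-1}$ is concave (\cite[Lemma~2.4]{IST}).
For $C^1$ functions with positive derivatives, it means that $F'/G'$ is nonincreasing.
The two properties coincide exactly when $F$ is an affine function of $G$.

The $F$-concavity of $u(\cdot,t)$ can be written as
\begin{equation}\label{eq:mean}
u((1-\lambda)x+\lambda y,t)\geq f\big((1-\lambda)F(u(x,t))+\lambda F(u(y,t))\big)
\end{equation}
for $x,y\in\Omega$ and $\lambda\in(0,1)$.
The right-hand side is a lower semicontinuous function of the two values of $u$.
Hence, for continuous $u$ and fixed $\lambda$, it suffices to check~\eqref{eq:mean} for almost every $(x,y,t)$.
In particular, \eqref{eq:mean} passes to continuous functions which are almost everywhere limits.

\begin{lemma}\label{lem:cut}
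Let $g$ be a concave function on a bounded convex domain $O$ with $\overline O\subset\Omega$.
Let $Q\subset O$ be compact with $\max_Qg<\sup J$.
Then there is an $F$-concave $u_0\in C_c(\Omega)$, vanishing outside $O$, with $u_0=f(g)$ on $Q$ and $F(u_0)\leq g$ on $O$.
\end{lemma}
\begin{proof}
For large $k$, take $u_0=f(\min\{g,\ \max_Qg,\ k+\log\dist(\cdot,\partial O)\})$ in $O$.
The minimum is concave in $O$, equals $g$ on $Q$, and tends to $-\infty$ at $\partial O$.
\end{proof}

If $G$ is $C^2$ with $G'>0$, then $\nabla\Phi(u)=(D/G')(u)\nabla G(u)$.
Thus, where a solution $u$ is positive and classical, $w=G(u)$ satisfies
\begin{equation}\label{eq:transf}
\partial_tw=D(u)\Delta w+\Big(\frac{D}{G'}\Big)'(u)\,|\nabla w|^2.
\end{equation}

\section{Condition on $F$}
Let $F$ be admissible on $[0,a)$.
When $F$ is $C^2$ with $F'>0$, we set
\[
\pi:=\frac{D}{F'}\ \text{ on }(0,a),\qquad b:=\pi'\circ f,\quad\sigma:=\sqrt{D\circ f}\ \text{ on }J.
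\]
Note that $\pi\circ f=(\Phi\circ f)'$, so $\pi$ is the size of the flux of the profile $f(x_1)$.
By~\eqref{eq:transf}, $v=F(u)$ solves $\partial_tv=\sigma(v)^2\Delta v+b(v)|\nabla v|^2$.
We consider the following conditions.
\begin{enumerate}[(C1)]
\item $F\in C^2((0,a))$ and $F'>0$.
\item $b$ is concave on $J$.
\item $\pi(r)\to0$ as $r\downarrow0$.
\item $\sigma$ is convex on $J$.
\end{enumerate}
We first derive them from a hypothesis weaker than preservation.
\begin{enumerate}[(H)]
\item
For every $F$-concave $u_0\in C_c(\Omega)$ there are times $t_j\downarrow0$ at which $u(\cdot,t_j)$ is $F$-concave.
\end{enumerate}
This hypothesis is invariant under translations and under the scaling $(x,t)\mapsto(\kappa x,\kappa^2t)$.
When using it, we may therefore assume that $\Omega$ contains any given compact set.
We write $x=(x_1,x')\in\R\times\R^{n-1}$, with $x'$ omitted if $n=1$.

As in~\cite{IST}, we begin with data for which $F(u_0)$ is affine.
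The main point here is that the regularity of $F$ is a conclusion.

\begin{lemma}\label{lem:reg}
If {\rm(H)} holds, then {\rm(C1)} and {\rm(C2)} hold, and $f''$ is locally Lipschitz on $J$.
\end{lemma}
\begin{proof}
Let $I$ be a bounded open interval with $\overline I\subset J$, and let $Q:=I\times(-1,1)^{n-1}$.
By Lemma~\ref{lem:cut} we can take $u_0=f(x_1)$ on $\overline Q$.
By (S2), for large $j$ the function $u(\cdot,t_j)$ is positive and smooth on $\overline Q$.
The functions $v_j:=F(u(\cdot,t_j))$ are concave and tend to $x_1$ uniformly on $\overline Q$.

By concavity, the slopes of $v_j(\cdot,0)$ tend to $1$ locally uniformly in $I$.
Given a compact interval $I'\subset I$, the function $v_j(\cdot,0)$ therefore has a Lipschitz right inverse $\xi$ on $I'$ for large $j$.
Then $f(s)=u(\xi(s),0,t_j)$ is Lipschitz on $I'$.
Since $I$ is arbitrary, $f$ is locally Lipschitz on $J$.

Define the concave functions $h_j:=(v_j-x_1)/t_j$ on $Q$.
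Then
\[
\frac{u(\cdot,t_j)-u_0}{t_j}=\omega_jh_j,\qquad\omega_j:=\frac{f(v_j)-f(x_1)}{v_j-x_1},
\]
where $\omega_j:=f'(x_1)$ if $v_j=x_1$.
The $\omega_j$ are nonnegative and uniformly bounded, and they tend to $f'(x_1)$ almost everywhere.
By (S1) and (S2),
\begin{equation}\label{eq:weak}
\int_Q\omega_jh_j\zeta\,dx\to\int_Q\Phi(f(x_1))\Delta\zeta\,dx\qquad\text{for }\zeta\in C_c^\infty(Q).
\end{equation}

We claim that the $h_j$ are locally uniformly bounded.
Let $B\subset Q$ be a ball and let $\zeta\geq0$ be a nonzero test function supported in $B$.
Since $f$ is locally Lipschitz and strictly increasing, $\int\omega_j\zeta\to\int f'(x_1)\zeta>0$.
By~\eqref{eq:weak} and the mean value theorem, there are points $y_j\in B$ such that $h_j(y_j)$ is bounded.
Apply this to small balls near the vertices of $Q$.
Concavity then gives a uniform lower bound for $h_j$ on each compact subset of $Q$.
Next, let $y_j$ be the points obtained from one fixed small ball around the center of $Q$.
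Every $x\in Q$ satisfies $y_j=\theta x+(1-\theta)z$, with $\theta>0$ fixed and $z$ in a fixed compact subset of $Q$.
The inequality $\theta h_j(x)\leq h_j(y_j)-(1-\theta)h_j(z)$ gives the upper bound, and the claim follows.

A subsequence of $h_j$ thus converges locally uniformly to a concave function $h$.
In~\eqref{eq:weak} take $\zeta=\chi(x_1)\vartheta(x')$ with $\vartheta\geq0$ and $\int\vartheta=1$.
We obtain, in the sense of distributions on $I$,
\[
(\Phi\circ f)''=\tilde b\,f',\qquad\tilde b(s):=\int h(s,x')\vartheta(x')\,dx',
\]
and $\tilde b$ is concave.
Hence $p:=(\Phi\circ f)'=D(f)f'$ solves the linear equation $p'=\tilde b\,p/D(f)$, whose coefficient is locally Lipschitz.
As $p\geq0$ is not identically zero, it is positive, and $p'$ is locally Lipschitz.
From $f'=p/D(f)$ we see that $f'>0$ and that $f''$ is locally Lipschitz.
This proves (C1).
Finally, $p=\pi\circ f$ gives $b=\tilde b$ on $I$, which proves (C2).
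\end{proof}

\begin{lemma}\label{lem:nec}
If {\rm(H)} holds, then {\rm(C3)} holds.
If moreover $n\geq2$, then {\rm(C4)} holds.
\end{lemma}
\begin{proof}
By (C2), the function $b$ does not change sign near $\inf J$, so $\pi$ is monotone near $0$.
For (C3) it is therefore enough to show that $\liminf_{r\downarrow0}\pi(r)=0$.
If $\inf J=-\infty$, this follows from $\int_{-\infty}^s\pi\circ f=\Phi(f(s))<\infty$.

Otherwise we may assume that $\inf J=0$.
Fix $s>0$ with $2s\in J$, and take $u_0=f(x_1)$ near $Q:=[-s,2s]\times[-1,1]^{n-1}$.
Recall that $f=0$ on $(-\infty,0]$.
By Lemma~\ref{lem:reg} and (S2), there is $C>0$ such that $|F(u)-x_1|\leq Ct$ for small $t$ at the points of $Q$ with $x_1\in\{s,2s\}$.
At time $t_j$, the function $F(u)-x_1$ is concave in $x_1$.
For $x_1\in[-s,s)$ we have $s=\theta x_1+(1-\theta)2s$ with $\theta\geq1/3$, so $F(u)-x_1\leq6Ct_j$ there.
That is,
\begin{equation}\label{eq:front}
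u(x,t_j)\leq f(x_1+6Ct_j)\qquad\text{for }x\in Q\text{ with }x_1<s.
\end{equation}
For $\rho\in(0,s)$, choose $\chi\in C_c^\infty((-\rho,\rho))$ with $0\leq\chi\leq1$, $\chi(0)=1$ and $\chi'\leq0$ on $[0,\rho)$.
Apply (S1) to $\chi(x_1)\vartheta(x')$, with $\vartheta$ as in the previous proof, and use~\eqref{eq:front}.
This gives
\begin{align*}
\inf_{(0,\rho)}\pi\circ f
&\leq-\int_0^\rho(\pi\circ f)\,\chi'\,dx_1=\int_\R\Phi(f)\,\chi''\,dx_1\\
&\leq\liminf_{j\to\infty}\frac1{t_j}\int_{-\rho}^\rho\big(f(x_1+6Ct_j)-f(x_1)\big)\,dx_1\leq6Cf(\rho).
\end{align*}
Letting $\rho\downarrow0$ proves (C3).

Now let $n\geq2$ and $[s_0,s_1]\subset J$.
Let $\ell$ be the affine function which agrees with $\sigma$ at $s_0$ and $s_1$.
For $k>0$, the function
\[
g(x):=x_1-\frac{k\,x_2^2}{2\ell(x_1)}
\]
is concave on $\{\ell(x_1)>0\}$.
(Data of this shape are used in~\cite[Section~4]{CW2}.)
Take $u_0=f(g)$ near the segment $\{(s,0):s_0\leq s\leq s_1\}$, and put $v=F(u)$.
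On the segment we have $g=s$, $|\nabla g|=1$ and $\Delta g=-k/\ell(s)$.
By (S2) and~\eqref{eq:transf},
\[
\lim_{j\to\infty}\frac{v(s,0,t_j)-s}{t_j}=b(s)-k\,\frac{\sigma(s)^2}{\ell(s)}.
\]
The left-hand side is a limit of concave functions of $s$.
Dividing by $k$ and letting $k\to\infty$, we find that $\sigma^2/\ell$ is convex on $[s_0,s_1]$.
It agrees with $\ell$ at both ends, so $\sigma^2/\ell\leq\ell$.
Thus $\sigma\leq\ell$ on $[s_0,s_1]$, which proves (C4).
\end{proof}

For the converse we use the concavity maximum principle of Korevaar~\cite{Ko} and Kennington~\cite{Ke}, in the envelope form of Alvarez, Lasry and Lions~\cite{ALL}.
The difficulty is that, when $F(0+)$ is finite, the maximum may lie on a free boundary about which nothing is known.
We avoid this by subtracting a small constant from $\pi$.
This sends $F$ to $-\infty$ at a positive level and leaves the coefficients in~\eqref{eq:transf} unchanged.

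\begin{proposition}\label{prop:suf}
Assume {\rm(C1)--(C3)} and, if $n\geq2$, also {\rm(C4)}.
Then $F$-concavity is preserved by~\eqref{eq:flow}.
\end{proposition}
\begin{proof}
Since~\eqref{eq:mean} passes to limits, we may assume that $\Omega$ is smooth and bounded.
We may also assume that $u_0\in C_c(\Omega)$.
Indeed, the set $\{u_0>0\}$ is convex, and $u\equiv0$ if its interior is empty.
Otherwise, Lemma~\ref{lem:cut} with $g=F(u_0)$ approximates $u_0$ from below in $L^1$ by $F$-concave functions in $C_c(\Omega)$, and (S3) applies.

Fix $T>0$, $\varepsilon>0$ and $M<a$ with $\|u_0\|_\infty+2\varepsilon\leq M$.
Put $V:=F(u_\varepsilon)$, with $u_\varepsilon$ as in (S3).
The functions $\sigma^2$ and $b$ are Lipschitz on $[F(\varepsilon),F(M)]$.
Hence there is $K_0\geq0$ such that, for $s,s'$ in this interval,
\begin{equation}\label{eq:lip}
|\sigma(s)^2-\sigma(s')^2|\,|\Delta V|+|b(s)-b(s')|\,|\nabla V|^2\leq K_0|s-s'|\quad\text{on }\overline\Omega\times[0,T].
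\end{equation}
Let $K:=K_0+1$.
For $G:[0,M]\to[-\infty,\infty)$, define
\begin{equation}\label{eq:sup}
\mu(G):=\sup\ e^{-Kt}\Big\{\sum_i\lambda_iG(u(x_i,t))-V\Big(\sum_i\lambda_ix_i,t\Big)\Big\}.
\end{equation}
The supremum is over $t\in[0,T]$, finitely many points $x_i\in\overline\Omega$, and weights $\lambda_i>0$ with sum $1$.
(In this proof $x_i$ denotes a point, not a coordinate.)
It suffices to prove that $\mu(F)\leq0$, because~\eqref{eq:mean} then follows as $\varepsilon\downarrow0$.
Suppose that $\mu(F)>0$, and note that $\mu(F)<\infty$.

For $0<\eta<\pi(M)$, let $\delta$ be the largest point of $(0,M)$ at which $\pi=\eta$.
It exists by (C3), and $\delta\to0$ as $\eta\to0$.
Set
\[
F_\eta(r):=F(M)-\int_r^M\frac{D(s)}{\pi(s)-\eta}\,ds\quad\text{for }\delta<r\leq M,\qquad F_\eta:=-\infty\quad\text{on }[0,\delta].
\]
Since $\pi$ is $C^1$, we have $F_\eta(r)\to-\infty$ as $r\downarrow\delta$.
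Moreover $F_\eta\leq F$, and $F_\eta\to F$ pointwise as $\eta\downarrow0$.
We can therefore fix $\eta$ such that
\begin{equation}\label{eq:eta}
K\mu(F_\eta)>K_0\,\mu(F).
\end{equation}
As $D/F_\eta'=\pi-\eta$, formula~\eqref{eq:transf} shows that $w:=F_\eta(u)$ satisfies
\begin{equation}\label{eq:w}
\partial_tw=\sigma(F(u))^2\Delta w+b(F(u))|\nabla w|^2\qquad\text{where }u>\delta\text{ and }t>0.
\end{equation}

By Carath\'eodory's theorem, $n+2$ points suffice in~\eqref{eq:sup}.
If we allow zero weights, with $0\cdot(-\infty)=0$, the expression in~\eqref{eq:sup} for $G=F_\eta$ is upper semicontinuous on a compact set.
So $\mu(F_\eta)>0$ is attained.
Fix a maximizer $(t,x_i,\lambda_i)$, discard the zero weights, and put
\[
z:=\sum_i\lambda_ix_i,\qquad s_i:=F(u(x_i,t)),\qquad\bar s:=\sum_i\lambda_is_i .
\]
We have $u(x_i,t)>\delta$, so $x_i\in\Omega$.
We have $t>0$, because $F_\eta\leq F$ and $u_0\leq u_\varepsilon(\cdot,0)$ is $F$-concave.
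Furthermore,
\begin{equation}\label{eq:gap}
F(\varepsilon)\leq V(z,t)<\bar s\leq F(M),\qquad\bar s-V(z,t)\leq e^{Kt}\mu(F).
\end{equation}
From now on all functions are evaluated at time $t$.
Varying the points and the time gives
\begin{equation}\label{eq:first}
\nabla w(x_i)=\nabla V(z),\qquad Ke^{Kt}\mu(F_\eta)\leq\sum_i\lambda_i\partial_tw(x_i)-\partial_tV(z).
\end{equation}
Replacing $x_i$ by the two points $x_i\pm h$, each with weight $\lambda_i/2$, gives $\nabla^2w(x_i)\leq0$.
Next, move each $x_i$ with speed $c_i\in\R$ in a common coordinate direction, and sum the second variations over the directions.
This gives
\begin{equation}\label{eq:second}
\sum_i\lambda_ic_i^2\Delta w(x_i)\leq\Big(\sum_i\lambda_ic_i\Big)^2\Delta V(z).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\sum_i\lambda_i\sigma(s_i)^2\Delta w(x_i)\leq\sigma(\bar s)^2\Delta V(z).
\end{equation}
If $n\geq2$, take $c_i=\sigma(s_i)\sigma(\bar s)/\sum_k\lambda_k\sigma(s_k)$.
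Then $\sum_i\lambda_ic_i=\sigma(\bar s)$, and $0<c_i\leq\sigma(s_i)$ by (C4).
Since $\Delta w(x_i)\leq0$, the claim follows from~\eqref{eq:second}.
If $n=1$ and all the $x_i$ coincide, then $s_i=\bar s$, and the claim is~\eqref{eq:second} with $c_i=\sigma(\bar s)$.
If $n=1$ and two of the points differ, we shift weight from one to the other.
Both $z$ and $\sum_i\lambda_iw(x_i)$ vary affinely, and $z$ is not constant, so maximality gives $\Delta V(z)\geq0$.
The claim holds in this case too, as its left-hand side is nonpositive.

By (C2) we have $\sum_i\lambda_ib(s_i)\leq b(\bar s)$.
Combining this with \eqref{eq:w}, \eqref{eq:first}, \eqref{eq:claim} and the equation for $V$, we obtain at the point $z$
\[
Ke^{Kt}\mu(F_\eta)\leq\big(\sigma(\bar s)^2-\sigma(V)^2\big)\Delta V+\big(b(\bar s)-b(V)\big)|\nabla V|^2 .
\]
By~\eqref{eq:lip} and~\eqref{eq:gap}, the right-hand side is at most $K_0e^{Kt}\mu(F)$.
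This contradicts~\eqref{eq:eta}.
\end{proof}

Lemmas~\ref{lem:reg} and~\ref{lem:nec} and Proposition~\ref{prop:suf} together give our main result.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$ be a convex domain and let $F$ be admissible on $[0,a)$.
Then $F$-concavity is preserved by~\eqref{eq:flow} if and only if {\rm(C1)--(C3)} hold and, when $n\geq2$, {\rm(C4)} holds.
If it is not preserved, there are an $F$-concave $u_0\in C_c(\Omega)$ and $\tau>0$ such that $u(\cdot,t)$ fails to be $F$-concave for every $t\in(0,\tau)$.
\end{theorem}

\begin{remark}
The answer does not depend on $\Omega$, and it is the same for all $n\geq2$.
For the heat equation, (C4) is void and $b=(\log f')'$.
Given (C2), condition (C3) is then equivalent to $F(0+)=-\infty$, so we recover the characterization in~\cite{IST}.
\end{remark}

\section{Porous medium and fast diffusion equations}
We now solve the conditions of Theorem~\ref{th:main}, beginning with slow diffusion.
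Suppose that $D'>0$ on $(0,a)$ and $D(0+)=0$.
Then $F_0:=\sqrt D$ defines an admissible function, and we write $\pi_0$ and $b_0$ for the associated functions.

\begin{proposition}\label{prop:slow}
Let $n\geq2$, and let $D$ be as above.
Assume that $b_0$ is nonnegative and convex with $b_0(0+)=0$.
If $F$-concavity is preserved by~\eqref{eq:flow}, then $F$ is an affine function of $F_0$, and $b_0$ is linear.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:main}, $\sigma=F_0\circ f$ is $C^2$ and convex.
It satisfies $\sigma'>0$ and tends to $0$ at $\inf J$.
Differentiating $\pi=\pi_0\cdot\sigma'(F)$ and using $\pi_0F'=D/\sigma'(F)$, we get
\begin{equation}\label{eq:bb}
b=b_0(\sigma)\sigma'+e,\qquad e:=\frac{\sigma^2\sigma''}{\sigma'}\geq0 .
\end{equation}
Let $\beta\geq0$ be the limit of $b_0(y)/y$ as $y\downarrow0$, and let $\gamma\geq0$ be the limit of $\sigma'$ at $\inf J$.
Near $\inf J$, the function $\sigma''=(e/\sigma)(\sigma'/\sigma)$ is integrable, whereas $\sigma'/\sigma$ is not.
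Hence there are $s_j\downarrow\inf J$ with $e(s_j)/\sigma(s_j)\to0$.
By~\eqref{eq:bb},
\begin{equation}\label{eq:seq}
\frac{b(s_j)}{\sigma(s_j)}\to\beta\gamma,\qquad\text{and in particular }b(s_j)\to0 .
\end{equation}

Suppose that $\inf J=-\infty$.
The nonnegative concave function $b$ is then nonincreasing, so $b\equiv0$ by~\eqref{eq:seq}.
Thus $e\equiv0$ and $\sigma$ is affine.
This is impossible, since $\sigma>0$ and $\sigma'>0$ on an interval unbounded to the left.

We may therefore assume that $\inf J=0$.
Then $\sigma(s)/s\to\gamma$, and so $b(s_j)/s_j\to\beta\gamma^2$.
As $b$ is concave with $b(0+)=0$, this gives $b(s)\leq\beta\gamma^2s$ on $J$.
On the other hand, the convexity of $b_0$ and of $\sigma$ gives
\[
b_0(\sigma)\sigma'\geq\beta\sigma\sigma'\geq\beta\gamma^2s .
\]
Comparing with~\eqref{eq:bb}, we find that $e\equiv0$ and $b_0(\sigma)=\beta\sigma$.
Hence $\sigma$ is affine and $b_0$ is linear.
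\end{proof}

Next we construct a nonlinear analogue of the hot-concavity of~\cite{IST}.
Let $\Phi$ be arbitrary and $a<\infty$.
By a theorem of Taliaferro~\cite{Ta}, for a positive continuous $D$ on $(0,a)$ the problem
\begin{equation}\label{eq:bvp}
\pi_*\pi_*''=-D,\quad\pi_*>0\ \text{ in }(0,a),\qquad\pi_*(0)=\pi_*(a)=0
\end{equation}
has a solution in $C([0,a])\cap C^2((0,a))$ provided that $\int_0^ar(a-r)D(r)\,dr<\infty$.
This holds here because $D=\Phi'$ is integrable.
Let $H$ be a primitive of $D/\pi_*$ on $(0,a)$.
The functions associated with $H$ are $\pi=\pi_*$ and an affine function $b$ of slope $-1$.
Hence $H$ satisfies (C1)--(C3).
Up to an affine change of variable, $H^{-1}$ is the profile of the self-similar solution issuing from a step of height $a$.

\begin{proposition}\label{prop:hot}
Let $a<\infty$.
If $F$ satisfies {\rm(C1)--(C3)} on $[0,a)$, then $F$-concavity is weaker than $H$-concavity.
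\end{proposition}
\begin{proof}
We must show that $\pi/\pi_*=H'/F'$ is nondecreasing.
Otherwise there are $\gamma>0$ and $r_1<r_2$ such that $d:=\pi-\gamma\pi_*$ satisfies $d(r_1)>0>d(r_2)$.
We have $d(0+)=0$ and $\liminf_{r\uparrow a}d(r)\geq0$.
So $d$ has a positive local maximum at some $r_3$ and a negative local minimum at some $r_4>r_3$.

By (C2), $\pi'$ is locally Lipschitz, and $\pi\pi''/D$ agrees almost everywhere with the nonincreasing function $q:=b'_+\circ F$, where $b'_+$ is the right derivative.
Thus, almost everywhere,
\[
d''=\frac D\pi\Big(q+\gamma^2+\frac{\gamma d}{\pi_*}\Big).
\]
Since $d$ is positive and not strictly convex near $r_3$, we have $q+\gamma^2<0$ at points arbitrarily close to $r_3$.
By monotonicity, $q+\gamma^2<0$ near $r_4$.
Then $d$ is strictly concave near its local minimum $r_4$, a contradiction.
\end{proof}

\begin{theorem}\label{th:power}
Let $n\geq2$ and $\Phi(r)=r^m$ with $m>0$, $m\neq1$.
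Put $\alpha:=(m-1)/2$, and consider admissible functions on $[0,a)$.
\begin{enumerate}[{\rm(1)}]
\item
If $m>1$, then $F$-concavity is preserved if and only if it coincides with $\alpha$-concavity.
\item
If $m<1$ and $a<\infty$, then $\alpha$-concavity is the weakest and $H$-concavity is the strongest preserved $F$-concavity, and these two are different.
\item
If $m<1$ and $a=\infty$, then $F$-concavity is preserved if and only if it coincides with $\alpha$-concavity.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $D=mr^{2\alpha}$ and $\alpha>-1/2$.
For $F=P_\alpha$ we get $\pi=mr^{1+\alpha}$, and both $b$ and $\sigma$ are affine.
So $\alpha$-concavity is preserved in all cases.

(1): Here $F_0=\sqrt m\,r^\alpha$, and $b_0$ is a positive multiple of the identity.
The assertion follows from Proposition~\ref{prop:slow}.

(2): As $\alpha<0$, the function $\sqrt D$ is a decreasing affine function of $P_\alpha$.
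Hence (C4) says exactly that $P_\alpha\circ f$ is concave, that is, that $\alpha$-concavity is weaker than $F$-concavity.
This proves that $\alpha$-concavity is the weakest.
By Proposition~\ref{prop:hot}, $H$-concavity is stronger than every preserved $F$-concavity, including $\alpha$-concavity.
So $H$ satisfies (C4), and $H$-concavity is preserved.
The two properties differ because $\pi_*(a)=0$.

(3): Let $F$-concavity be preserved, and put $y(r):=\pi(r)/r^{1+\alpha}=mP_\alpha'(r)/F'(r)$.
As in (2), condition (C4) says that $y$ is nonincreasing.
It remains to show that $y$ is nondecreasing.

Let $\pi_1$ solve~\eqref{eq:bvp} on $(0,1)$, and put $y_1(r):=\pi_1(r)/r^{1+\alpha}$.
By (2), $y_1$ is nonincreasing.
It is also bounded.
Indeed, $\bar\pi(r):=\gamma r^{1+\alpha}$ with $\gamma=\sqrt{-m/(\alpha(1+\alpha))}$ solves $\bar\pi\bar\pi''=-D$.
At a positive interior maximum of $\pi_1-\bar\pi$ we would have $(\pi_1-\bar\pi)''=D(1/\bar\pi-1/\pi_1)>0$, so $\pi_1\leq\bar\pi$.
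Thus $y_1(0+)$ is finite and positive.

For $R>0$, the function $R^{1+\alpha}\pi_1(r/R)$ solves~\eqref{eq:bvp} on $(0,R)$.
By Proposition~\ref{prop:hot}, applied to the restriction of $F$ to $[0,R)$, the quotient $y(r)/y_1(r/R)$ is nondecreasing on $(0,R)$.
Letting $R\to\infty$, we find that $y$ is nondecreasing.
\end{proof}

\begin{remark}
The assumption $n\geq2$ is essential.
For $\Phi(r)=r^m$ and $F=P_\alpha$ with any $\alpha\in\R$, we have $\pi=mr^{m-\alpha}$.
So (C3) means $\alpha<m$, and (C2) then means $(m-1-\alpha)(m-1-2\alpha)\leq0$.
For $n=1$, the preserved exponents are therefore exactly those in the closed interval with endpoints $(m-1)/2$ and $m-1$.
\end{remark}

\begin{remark}\label{rem:none}
The porous medium equation is a borderline case.
Let $n\geq2$, and suppose that $D(r)=r+\kappa r^2$ for small $r$.
There $(D')^2=1+4\kappa F_0^2$ and $\pi_0=2F_0^3/D'$, which gives
\[
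b_0(y)=2y+\frac{y}{1+4\kappa y^2}\qquad\text{for small }y>0 .
\]
If $\kappa>0$, then $b_0$ is concave near $0$, and $F_0$-concavity is preserved for small $a$.
If $\kappa<0$, then $b_0$ is strictly convex near $0$.
Preservation on $[0,a)$ implies preservation on every smaller interval.
By Proposition~\ref{prop:slow}, such an equation preserves no $F$-concavity, for any $a$.
\end{remark}

\section{Power concavity and concavity of the pressure}
In this last section we fix the concavity property and determine the equations which preserve it.
For power concavities, the argument rests on the fact that a dilation of $r$ acts on $P_\alpha$ as an affine map:
\begin{equation}\label{eq:dil}
P_\alpha(\theta r)=\theta^\alpha P_\alpha(r)+P_\alpha(\theta).
\end{equation}

\begin{theorem}\label{th:rigid}
Let $n\geq2$, $\alpha\in\R$ and $a\in(0,\infty]$.
Then $\alpha$-concavity is preserved by~\eqref{eq:flow} on $[0,a)$ if and only if $\alpha>-1/2$ and $\Phi(r)=c\,r^{1+2\alpha}$ on $[0,a)$ for some $c>0$.
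In particular, log-concavity is preserved only if $\Phi$ is linear on $[0,a)$.
\end{theorem}
\begin{proof}
For the ``if'' part, $\pi$ is a multiple of $r^{1+\alpha}$ and both $b$ and $\sigma$ are affine, so Theorem~\ref{th:main} applies.

For the ``only if'' part, let $F=P_\alpha$, so that $\pi=r^{1-\alpha}D$.
Write $s=P_\alpha(r)$ and $\ell(s):=1+\alpha s=r^\alpha$.
By (C2), $\pi'$ does not change sign near $0$.
By (C3), it is then integrable there, and $\pi(r)=r\int_0^1\pi'(\theta r)\,d\theta$.
With~\eqref{eq:dil}, this reads
\[
\frac{\sigma(s)^2}{\ell(s)}=\frac{\pi(r)}{r}=\int_0^1b\big(\theta^\alpha s+P_\alpha(\theta)\big)\,d\theta .
\]
The right-hand side is concave in $s$ by (C2).
The left-hand side is convex by (C4), because $(p,q)\mapsto p^2/q$ is convex and increasing in $p$ for $p,q>0$.
Hence $\ell_1:=\sigma^2/\ell$ is affine and positive.
Then $\sigma=\sqrt{\ell\ell_1}$ satisfies
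\[
\sigma''=-\frac{(\ell\ell_1'-\ell'\ell_1)^2}{4\sigma^3},
\]
and (C4) forces $\ell_1$ to be a multiple of $\ell$.
Thus $D$ is a positive multiple of $r^{2\alpha}$ on $(0,a)$.
Since $D$ is integrable at $0$, we have $\alpha>-1/2$.
\end{proof}

The {\it pressure} of~\eqref{eq:flow} is $\mathcal P(u)$, where $\mathcal P$ is a primitive of $D(r)/r$.
Theorem~\ref{th:main} answers V\'azquez's question on its concavity for all filtration equations.

\begin{corollary}\label{cor:pressure}
If $n=1$, then $\mathcal P$-concavity is always preserved by~\eqref{eq:flow}.
If $n\geq2$, it is preserved on $[0,a)$ if and only if $\tau\mapsto D(e^\tau)^{-1/2}$ is concave on $(-\infty,\log a)$.
For $n\geq2$ and $a=\infty$, this happens only when $\Phi$ is linear.
\end{corollary}
\begin{proof}
For $F=\mathcal P$ we have $\pi(r)=r$ and $b\equiv1$, so (C1)--(C3) hold.
Condition (C4) says that $(\sqrt D)'/\mathcal P'=-r\,(D^{-1/2})'$ is nondecreasing in $r$, which is the stated concavity.
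Finally, a positive concave function on $\R$ is constant.
\end{proof}

For example, when $n\geq2$, the equation $\partial_tu=\Delta(u+u^2/2)$ preserves the concavity of its pressure on $[0,a)$ exactly when $a\leq2$.

\begin{thebibliography}{99}
\bibitem{ALL} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. {\bf76} (1997), 265--288.
\bibitem{BV} P.~B\'enilan and J.~L.~V\'azquez, Concavity of solutions of the porous medium equation, Trans. Amer. Math. Soc. {\bf299} (1987), 81--93.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. {\bf22} (1976), 366--389.
\bibitem{CW1} A.~Chau and B.~Weinkove, Non-preservation of $\alpha$-concavity for the porous medium equation, Adv. Math. {\bf440} (2024), 109520.
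\bibitem{CW2} A.~Chau and B.~Weinkove, The $p$-Laplacian evolution equation and power concavity, arXiv:2612.11218.
\bibitem{DHL} P.~Daskalopoulos, R.~Hamilton and K.-A.~Lee, All time $C^\infty$-regularity of the interface in degenerate diffusion: a geometric approach, Duke Math. J. {\bf108} (2001), 295--327.
\bibitem{ILS} K.~Ishige, Q.~Liu and P.~Salani, A parabolic PDE-based approach to Borell--Brascamp--Lieb inequality, arXiv:2405.16721.
\bibitem{IS} K.~Ishige and P.~Salani, Convexity breaking of the free boundary for porous medium equations, Interfaces Free Bound. {\bf12} (2010), 75--84.
\bibitem{IST} K.~Ishige, P.~Salani and A.~Takatsu, Characterization of $F$-concavity preserved by the Dirichlet heat flow, Trans. Amer. Math. Soc. {\bf377} (2024), 5705--5748. Numbering as in arXiv:2207.13449.
\bibitem{ITT} K.~Ishige, A.~Takatsu and H.~Tokunaga, Non-preservation of concavity properties by the Dirichlet heat flow on Riemannian manifolds, arXiv:2405.03982.
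\bibitem{Ke} A.~U.~Kennington, Power concavity and boundary value problems, Indiana Univ. Math. J. {\bf34} (1985), 687--704.
\bibitem{Ko} N.~J.~Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, Indiana Univ. Math. J. {\bf32} (1983), 603--614.
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, {\it Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{LV} K.-A.~Lee and J.~L.~V\'azquez, Parabolic approach to nonlinear elliptic eigenvalue problems, Adv. Math. {\bf219} (2008), 2006--2028.
\bibitem{Sa} P.~E.~Sacks, Continuity of solutions of a singular parabolic equation, Nonlinear Anal. {\bf7} (1983), 387--409.
\bibitem{ST} X.~S.~Shen and P.~Talla, Non-preservation of $\alpha$-concavity for the porous medium equation in higher dimensions, Int. J. Math. {\bf37} (2026), 2650033.
\bibitem{Ta} S.~D.~Taliaferro, A nonlinear singular boundary value problem, Nonlinear Anal. {\bf3} (1979), 897--904.
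\bibitem{V} J.~L.~V\'azquez, {\it The porous medium equation: mathematical theory}, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
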